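\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\no}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathsf m}
\newcommand{\hh}{\mathsf h}
\newcommand{\kk}{\mathsf k}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\ch}{ch}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}\ }

\title[The silver ratio and a parity gap]{Minimal stretch factors on non-orientable surfaces:\\ the silver ratio and a parity gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the stretch factors of fully punctured pseudo-Anosov homeomorphisms with non-orientable mapping torus, large $|\chi|$, and $\lambda^{|\chi|}<4+2\sqrt2$. This settles a problem of Lanneau, Liechti and Tsang. On non-orientable surfaces it gives the exact minimum for every large odd $|\chi|$, and it shows that the normalized minima do not converge. On closed surfaces it proves conjectures of Liechti and Strenner for maps whose number of singularities is at most a fixed multiple of the genus.
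\end{abstract}

\maketitle

\section{Introduction}

Let $\no_{g,n}$ be the non-orientable surface of genus $g$ with $n$ punctures, and let $\ell'_{g,n}$ be the least value of $\log\lambda(f)$ over its pseudo-Anosov homeomorphisms $f$. Khan--Partin--Winarski \cite{KPW}, following Penner \cite{Pen} and Yazdi \cite{Yaz}, proved that $\ell'_{g,n}\asymp 1/g$ for fixed $n$. The next problem is to find the constant. For closed orientable surfaces, McMullen \cite{McM00} asked whether $g$ times the minimum converges. We find the sharp constant in two non-orientable settings, and in both the analogue of McMullen's question has a negative answer.

A pseudo-Anosov map is \emph{fully punctured} if all of its singularities are punctures. Every pseudo-Anosov map becomes fully punctured once its singularities are removed. The mapping torus $M_f$ of $f:S\to S$ is non-orientable exactly when $S$ is non-orientable or $f$ reverses the orientation of $S$. Let $\sigma=1+\sqrt2$ be the silver ratio, and let $\lambda_{a,b}$ be the positive root of
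\[t^{a+b}-t^a-t^b-1.\]

\begin{thm}\label{thm:main}
There is a constant $N_0$ with the following property. Let $f:S\to S$ be a fully punctured pseudo-Anosov homeomorphism with non-orientable mapping torus, and suppose that $N=-\chi(S)\ge N_0$. If
\[\lambda(f)^N<\sigma^2+1,\]
then $\lambda(f)=\lambda_{a,b}$ for coprime integers $0<a<b$ with $a+b=N$, and $S$ is orientable if and only if $N$ is even. In particular, $\lambda(f)^N>\sigma^2$ in all cases. When $b_1(M_f)\ge2$, the same conclusions hold for all $N\ge4$.
\end{thm}

Let $\delta_N$ be the least stretch factor of a fully punctured map on a non-orientable surface of Euler characteristic $-N$.

\begin{cor}\label{cor:main}
\leavevmode
\begin{enumerate}[(i)]
\item For large odd $N=2k-1$ we have $\delta_N=\lambda_{k-1,k}$. Along odd $N$, the sequence $\delta_N^N$ tends to $\sigma^2$.
\item For large even $N$ we have $\sigma^2+1\le\delta_N^N\le\frac12(11+3\sqrt{13})+o(1)$. Thus $N\log\delta_N$ does not converge.
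\item The numbers $\lambda(f)^{-\chi(S)}$, for orientation-reversing fully punctured maps $f$, form the union of a finite set and a dense subset of $[\sigma^2,\infty)$.
\item If $g+n$ is large, then $\ell'_{g,n}>2\log\sigma/(3g+2n-6)$.
\end{enumerate}
\end{cor}

\begin{thm}\label{thm:closed}
The following hold for all sufficiently large $g$.
\begin{enumerate}[(i)]
\item If $g=2k$, the least stretch factor of a pseudo-Anosov map of $\no_{g,0}$ with at most $g/12$ singularities is $\lambda_{k-1,k}$.
\item If $g$ is odd, every pseudo-Anosov map of $\no_{g,0}$ with at most $g/12$ singularities has $\lambda^g>5.89>\sigma^2$.
\item If $g$ is odd, the least stretch factor of an orientation-reversing pseudo-Anosov map of the closed orientable surface of genus $g$ with at most $g/6$ singularities is $\lambda_{g,g+2}$.
\end{enumerate}
\end{thm}

\para{Fully punctured maps}
Let $\mu$ be the golden ratio. Hironaka--Tsang \cite{HT} proved that $\lambda^{|\chi|}\ge\mu^4$ for orientation-preserving fully punctured maps with at least two puncture orbits, and they obtained a larger bound when $\chi$ is odd. Tsang \cite{Ts} removed the hypothesis on puncture orbits, up to finitely many exceptions, using veering triangulations and a computer search.

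The closest earlier work is that of Lanneau--Liechti--Tsang \cite{LLT}. They proved that $\lambda^{|\chi|}\ge\sigma^2$ for orientation-reversing maps with $|\chi|\ge4$ and at least two puncture orbits. They left open whether $\sigma^2$ is the least accumulation point without that hypothesis, and Corollary~\ref{cor:main}(iii) shows that it is. The case of one puncture orbit is the essential one for closed surfaces, since all the minimizers in Theorem~\ref{thm:closed}(i) have a single singularity.

\para{Closed surfaces}
Liechti--Strenner \cite{LS} studied maps with an orientable invariant foliation. By a computer search they found the minimal stretch factor on $\no_{g,0}$ for $g=5,7$ and for even $g$ with $4\le g\le20$. They also found the orientation-reversing minimum in odd genus at most $11$. The three parts of Theorem~\ref{thm:closed} are their Conjectures 1.2, 1.9 and 1.5, in large genus and under our bound on the number of singularities. We need no assumption that a foliation is orientable. All the examples we use are due to \cite{LS} and \cite{LLT}; our contribution is the lower bounds.

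We have not been able to remove the bound on the number of singularities. The Liechti--Strenner conjectures therefore remain open for maps with more singularities. We also do not determine $\delta_N$ for even $N$, or compute $N_0$.

\para{Techniques}
We attach two polynomials to $f$. They are twisted Lefschetz zeta functions in the sense of Fried \cite{Fr}, and both are products over the periodic orbits of $f$. Poincar\'e duality shows that each is the reverse of the other. This is an integral refinement of the reciprocity modulo $2$ used in \cite{LS,LLT}. It implies that the orbits of length at most about $N/2$ determine $\lambda$.

To control these orbits we use the Markov partitions of \cite{HT} and count cycles in digraphs, in the spirit of McMullen \cite{McM15}. These partitions need two puncture orbits. When there is only one, we puncture an additional orbit, as is done for braids in \cite{TZ}. This enlarges the digraph, which would normally weaken the bound. The main observation is that nothing is lost if the new orbit reverses orientation and has length at most $N/2$: it contributes two cycles, and they pay for the new vertices. Duality guarantees that such an orbit exists. The proofs use no computer.

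\para{Outline}
In Section~\ref{sec:zeta} we set up the two polynomials. In Section~\ref{sec:short} we show that a map with small stretch factor has few short orbits. In Section~\ref{sec:min} we determine the polynomials and prove the results above.

\section{Zeta functions for non-orientable mapping tori}\label{sec:zeta}

From now on $f:S\to S$ is fully punctured and $M=M_f$ is non-orientable. We write
\[\lambda=\lambda(f),\qquad r=\lambda^{-1},\qquad N=-\chi(S),\qquad \Lambda=\lambda^N.\]
Let $\overline S$ be the closed surface obtained by filling in the set $X$ of punctures. A puncture $p$ has $q(p)\ge1$ stable prongs and as many unstable prongs. The Euler--Poincar\'e formula reads $2N=\sum_{p\in X}q(p)$.

\subsection{Periodic orbits and prongs}
Consider a periodic orbit $\gamma$ of points or of prongs, and let $|\gamma|$ be its length. We call $\gamma$ \emph{preserving} or \emph{reversing} according to the effect of $f^{|\gamma|}$ on the local orientation, and we set $w(\gamma)=1$ or $-1$ accordingly.

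At a preserving point the return map rotates the prongs, so the stable and unstable prongs have the same periods. At a reversing point it acts on the prongs as a reflection. If $q$ is odd, this reflection fixes one stable and one unstable prong. If $q$ is even, it fixes two prongs of the same kind; this includes regular points, where $q=2$. The remaining prongs are exchanged in pairs.

\begin{lem}\label{lem:parity}
The number of reversing puncture orbits with $q$ odd is even.
\end{lem}
\begin{proof}
The puncture orbits suspend to closed curves in the mapping torus $\overline M$ of $f:\overline S\to\overline S$. The obstruction to orienting the unstable foliation is a class in $H^1(M;\ZZ/2)$, and it is non-zero on the meridian of one of these curves exactly when $q$ is odd. By Lefschetz duality, the union of the curves with $q$ odd is zero in $H_1(\overline M;\ZZ/2)$. Now evaluate the orientation character of $\overline M$ on this union.
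\end{proof}

Let $X_0$ be the set of reversing punctures with $q$ even. Put
\[S'=S\cup X_0,\qquad D=-\chi(S')=N-|X_0|.\]
Let $\OO$ be the following collection, whose members each have a length and a sign $w$:
\begin{enumerate}
\item the periodic orbits in $S$;
\item the orbits of stable prongs at the punctures outside $X_0$;
\item for each orbit in $X_0$, of length $\ell$ and with $q$ prongs, one reversing member of length $\ell$ and $q/2-1$ preserving members of length $2\ell$.
\end{enumerate}
We call the reversing members in (3) \emph{central}.

\subsection{Duality}
Let $W$ be the rank one real local system of orientations of $S'$, and let $E$ be that of orientations of the unstable foliation. The monodromy of $E$ around a puncture is $(-1)^q$, so $E$ is defined on $S'$. The map $f$ acts on both systems. For $L\in\{\RR,W,E,E\otimes W\}$ set
\[Z_L(t)=\prod_{i=0}^2\det\bigl(1-tf_*\mid H_i(S';L)\bigr)^{(-1)^{i+1}},\]
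and put $P=Z_E$ and $Q=Z_{E\otimes W}$.

\begin{lem}\label{lem:euler}
We have
\[P(t)=\prod_{\gamma\in\OO}(1-t^{|\gamma|}),\qquad Q(t)=\prod_{\gamma\in\OO}(1-w(\gamma)t^{|\gamma|}),\qquad Q(t)=\pm t^DP(1/t).\]
Suppose that every puncture is preserving, and let $e(\gamma)=\pm1$ be the action of $f^{|\gamma|}$ on $E$ at $\gamma$. Then
\[Z_\RR(t)=\prod_{\gamma\in\OO}(1-e(\gamma)t^{|\gamma|}),\qquad Z_W(t)=\prod_{\gamma\in\OO}(1-e(\gamma)w(\gamma)t^{|\gamma|}),\qquad Z_W(t)=\pm t^NZ_\RR(1/t).\]
\end{lem}
\begin{proof}
The coefficient of $t^m/m$ in $\log Z_L$ is the Lefschetz number of $f^m$ with coefficients in $L$. A fixed point contributes its index times the sign by which $f^m$ acts on $L$ there.

Replace each puncture by its circle of directions, on which the fixed points of $f^m$ are the fixed prongs. At a fixed point, write $e$ and $w$ for the signs of $f^m$ on $E$ and $W$. An interior fixed point has index $-e$. So does a fixed stable prong, where $f^m$ contracts towards the boundary and expands along it. A fixed unstable prong repels from the boundary and has index $0$. With coefficients in $E$, each interior fixed point and each fixed stable prong therefore contributes $-1$.

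Filling in a fixed point of $X_0$ adds the trace $ew$ on the corresponding summand of $H_2(S',S;E)$. If $f^m$ acts there as a reflection, the total contribution of that point is $-2+1$ when two stable prongs are fixed, and $0-1$ when two unstable prongs are fixed. Otherwise $f^m$ fixes all the prongs, and the total is $1-q$. These are the contributions of the members listed in (3). This proves the formula for $P$. Tensoring with $W$ or $E$ multiplies each contribution by $w$ or $e$, which gives the other three products.

Poincar\'e--Lefschetz duality is an $f$-invariant perfect pairing between $H_i(S';L)$ and $H_{2-i}(S',\partial S';L\otimes W)$. All the determinants of $f_*$ are $\pm1$. Hence $\pm t^DZ_L(1/t)$ is the zeta function of the pair $(S',\partial S')$ with coefficients in $L\otimes W$. It remains to see that the zeta function of $\partial S'$ is $1$. A circle with non-trivial monodromy has no homology. On a preserving orbit of circles, $f$ acts in the same way on $H_0$ and on $H_1$. Under the stated hypotheses, every boundary circle is of one of these two kinds.
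\end{proof}

\begin{lem}\label{lem:poly}
Suppose that $b_1(M)\ge2$.
\begin{enumerate}[(i)]
\item $P$ and $Q$ are polynomials of degree $D$, and $Q(t)=\epsilon t^DP(1/t)$, where $\epsilon=\pm1$ is the leading coefficient of $P$.
\item The only zero of $P$ with $|t|\le r$ is $r$, and $Q$ has no zero with $|t|<r$.
\item We have $Q\ne P$. Moreover, $Q(t)=P(-t)$ if and only if $S$ is orientable.
\item $\OO$ has a reversing member of length at most $D/2$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $b_1(M)\ge2$, the map $f_*$ has the eigenvalue $1$ on $H_1(S;\RR)$. It does not have this eigenvalue on $H_2(S',S;\RR)$, because the points of $X_0$ are reversing. So it has the eigenvalue $1$ on $H_1(S';\RR)$.

If $H_0(S';E)\ne0$, then $E$ is trivial, and $f$ acts on $H_*(S';E)$ by a sign times its ordinary action. The factor of $P$ coming from $H_0$ therefore cancels against one coming from $H_1$. If $H_2(S';E)\neq0$, then $S'$ is closed and $E\otimes W$ is trivial, and by duality the factor coming from $H_2$ cancels in the same way. If both groups are non-zero, then $S'$ is orientable and $f$ reverses its orientation, so the two factors are distinct. Thus $P$ is a polynomial, and (i) follows from Lemma~\ref{lem:euler}.

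A Markov partition shows that $f^m$ has $\lambda^m+O(\theta^m)$ fixed points for some $1<\theta<\lambda$; see \cite{FLP}. Together with the product formulas this gives (ii).

If $S$ is orientable, then $w(\gamma)=(-1)^{|\gamma|}$. So $Q(t)=P(-t)$, which differs from $P$ by (ii). If $S$ is non-orientable, apply the fixed point count to the orientation-preserving lift of $f$ to the orientation double cover. It shows that $f^m$ preserves the local orientation at $\frac12\lambda^m+O(\theta^m)$ of its fixed points, after increasing $\theta$ if necessary. Then $Q$ has no zero with $|t|\le r$, so it is neither $P(t)$ nor $P(-t)$. This proves (iii).

By (i), the non-zero polynomial $Q-P$ is equal to its own reverse up to sign. It therefore has a term of degree at most $D/2$, which proves (iv).
\end{proof}

\subsection{The first Betti number}
The next lemma defines the constant $N_0$.

\begin{lem}\label{lem:betti}
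There is a constant $N_0\ge4$ such that $b_1(M)\ge2$ whenever $N\ge N_0$ and $\Lambda<\mu^4$.
\end{lem}
\begin{proof}
The orientation double cover $\widetilde M$ is the mapping torus of an orientation-preserving fully punctured map with $\lambda^{|\chi|}=\Lambda^2<\mu^8$. By Farb--Leininger--Margalit \cite{FLM}, fully punctured maps with bounded $\lambda^{|\chi|}$ have only finitely many mapping tori. These manifolds are hyperbolic, so their fundamental groups have finite outer automorphism groups. If $b_1(M)=1$, then the fibration of $\widetilde M$ spans the line in $H^1(\widetilde M;\RR)$ fixed by the deck involution. There are finitely many such lines, and each determines the Euler characteristic of the fiber. So $N$ is bounded.
\end{proof}

\section{Short orbits of maps with small stretch factor}\label{sec:short}

The goal of this section is the following proposition.

\begin{prop}\label{prop:short}
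Suppose that $b_1(M)\ge2$ and $\Lambda<\mu^4$.
\begin{enumerate}[(i)]
\item Any two distinct members of $\OO$ have total length greater than $D/2$.
\item If $\gamma\in\OO$ is preserving and $|\gamma|\le D/2$, then $\Lambda(1-r^{|\gamma|})\ge1$.
\end{enumerate}
\end{prop}

\subsection{Markov partitions}
We use the following construction.

\begin{thm}[Hironaka--Tsang {\cite[\S3]{HT}}; see also {\cite[\S2.2]{LLT}}]\label{thm:HT}
Let $Y\subset\overline S$ be a finite set containing $X$, partitioned into two non-empty $f$-invariant sets $Y_I$ and $Y_O$. Then $f$ has a Markov partition with exactly $-\chi(\overline S\setminus Y)$ rectangles. Their stable sides lie in the stable prongs at $Y_I$, and their unstable sides lie in the unstable prongs at $Y_O$. The transition matrix is primitive and has spectral radius $\lambda$.
\end{thm}

The references treat orientable surfaces. Their construction starts with unstable segments of a common length at $Y_O$. It extends the stable prongs at $Y_I$ until they meet these segments, and then extends the unstable segments until they meet the stable ones. For non-orientable $S$, carry this out on the orientation double cover. The result is invariant under the deck involution, which has no fixed point and hence preserves no rectangle. So the partition descends to $\overline S$.

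Let $\Gamma$ be the transition digraph. A periodic point outside $Y$ lies in the interior of a rectangle. An unstable prong at $Y_I$ enters a unique rectangle, through a point of one of its stable sides. Likewise a stable prong at $Y_O$ enters a unique rectangle, through an unstable side. A bi-infinite walk in $\Gamma$ determines a single point of an abstract closed rectangle. Consequently:
\begin{itemize}
\item[($*$)] The orbits of periodic points outside $Y$, of unstable prongs at $Y_I$, and of stable prongs at $Y_O$ give pairwise distinct primitive closed walks in $\Gamma$, of the same lengths.
\end{itemize}

\subsection{Digraphs with small growth}
In this subsection $\Gamma$ is any strongly connected digraph with spectral radius $\lambda>1$, and $N$ is a positive integer with $\Lambda=\lambda^N<\mu^4$. The \emph{weight} of a walk of length $m$ is $r^m$. A \emph{cycle} is a closed walk that does not repeat a vertex. A cycle is \emph{short} if its length is at most $N/2$; its weight then exceeds $\mu^{-2}$. We often use the identity $\mu^{-1}+\mu^{-2}=1$.

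The generating function of closed walks at a vertex converges for $t<r$. Hence the first-return loops at any vertex have total weight at most $1$. All the estimates below come from this fact.

\begin{lem}\label{lem:basic}
\leavevmode
\begin{enumerate}[(i)]
\item If two distinct cycles meet, their weights sum to at most $1$, and their lengths sum to more than $N/2$.
\item A primitive closed walk of length at most $N/2$ is a cycle.
\item A short cycle cannot meet two other short cycles.
\end{enumerate}
\end{lem}
\begin{proof}
In (i), both cycles are first-return loops at a common vertex. Their weights thus have product at most $1/4<\mu^{-2}$.

A primitive closed walk that is not a cycle decomposes into cycles, two of which are distinct and meet. So (ii) follows from (i).

For (iii), suppose that $\alpha$ meets $\alpha'$ and $\alpha''$, and let the weights be $u,u',u''$. Choose a vertex $v\in\alpha\cap\alpha'$. If $v\in\alpha''$, then $u+u'+u''\le1$, which is false. Otherwise we may insert powers of $\alpha''$ into $\alpha$, which gives $u'+u/(1-u'')\le1$. Then $u\le(1-u')(1-u'')<\mu^{-2}$, which is also false.
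\end{proof}

A \emph{block} is a subgraph of $\Gamma$ that is either a cycle or the union of two distinct cycles that meet. We attach three numbers to a block $H$:
\begin{itemize}
\item $\mm(H)=\lambda^{\#\{\text{vertices of }H\}}$;
\item $\hh(H)$ is the minimum, over the vertices $v$ of $H$, of the total weight of the closed walks in $H$ based at $v$, the trivial walk included;
\item $\kk(H)=\min\{\mm(H),\hh(H)\}$.
\end{itemize}
A cycle of weight $u$ has $\mm=1/u$ and $\hh=1/(1-u)$. For a union of two short cycles of weights $u\le u'$ we have
\begin{equation}\label{eq:double}
\mm\ge\frac1u,\qquad \hh\ge\frac{1-u'}{1-u-u'}\ge\frac1{(1-u)(1-u')}.
\end{equation}
The first bound on $\hh$ comes from inserting powers of one cycle into the other. The second is equivalent to $u\ge(1-u)(1-u')$, which holds because $u,u'>\mu^{-2}$.

\begin{lem}\label{lem:blocks}
Suppose that $\Gamma$ has $N+d$ vertices, and put $x=r^d$. Let $\mathcal H$ be a family of pairwise disjoint blocks, none equal to $\Gamma$. For $H_0\in\mathcal H$ we have
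\begin{equation}\label{eq:one}
\Lambda\ge x\,\hh(H_0)\prod_{H\ne H_0}\kk(H).
\end{equation}
For distinct $H_0,H_1\in\mathcal H$, put $\kappa=x\prod_{H\ne H_0,H_1}\kk(H)$. Then
\begin{equation}\label{eq:two}
\Lambda\ge\kappa\min\bigl\{\hh(H_0)\hh(H_1),\ \hh(H_0)\mm(H_1)+\mm(H_0)\hh(H_1)\bigr\}.
\end{equation}
\end{lem}
\begin{proof}
For a cycle $\zeta$ contained in no block of $\mathcal H$, set
\[\beta(\zeta)=r^{|\zeta|}\prod_{H\text{ meets }\zeta}\hh(H).\]
We claim that the sum of $\beta(\zeta)$ over all such cycles through a vertex $v$ is at most $1$.

Follow $\zeta$ starting from $v$. On first entering a block that does not contain $v$, insert an arbitrary closed walk in that block. This produces first-return loops at $v$. They are all distinct, since erasing loops in chronological order recovers $\zeta$ and the inserted walks. If $v$ lies in no block, this proves the claim. If $v$ lies in a block $H$, then the first-return loops at $v$ inside $H$ have total weight at least $1-1/\hh(H)$. The loops we have built are not among them, so their total weight is at most $1/\hh(H)$. This again proves the claim.

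The length of $\zeta$ is at most $N+d$ minus the number of vertices in the blocks that it misses. Hence
\[\beta(\zeta)\ge\frac x\Lambda\prod_{H\text{ met}}\hh(H)\prod_{H\text{ missed}}\mm(H).\]
If $\zeta$ and $\zeta'$ are disjoint, the same bound holds for $\beta(\zeta)\beta(\zeta')$, where ``met'' and ``missed'' now refer to $\zeta\cup\zeta'$.

Since $\Gamma$ is strongly connected, some edge outside $H_i$ starts in $H_i$, and this edge lies on a cycle $\zeta_i$. That cycle meets $H_i$ and is contained in no block. The inequality $\beta(\zeta_0)\le1$ gives \eqref{eq:one}.

If one of $\zeta_0,\zeta_1$ meets both $H_0$ and $H_1$, or if $\zeta_0$ and $\zeta_1$ are disjoint, we obtain $\Lambda\ge\kappa\,\hh(H_0)\hh(H_1)$. Otherwise $\zeta_0$ misses $H_1$, $\zeta_1$ misses $H_0$, and the two cycles share a vertex. Then $\beta(\zeta_0)+\beta(\zeta_1)\le1$ gives the second bound in \eqref{eq:two}.
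\end{proof}

The next proposition says that two cycles of length $d$ compensate for $d$ extra vertices.

\begin{prop}\label{prop:digraph}
Suppose that $\Gamma$ has $N+d$ vertices, where $0\le d\le N/2$. If $d>0$, suppose also that $\Gamma$ has two distinct cycles $\xi_1,\xi_2$ of length $d$.
\begin{enumerate}[(i)]
\item Every cycle $\alpha\ne\xi_1,\xi_2$ satisfies $\Lambda(1-r^{|\alpha|})\ge1$.
\item Any two distinct cycles, other than the pair $\{\xi_1,\xi_2\}$, have total length greater than $N/2$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $x=r^d>\mu^{-2}$. Let $\mathcal X$ be the set of components of $\xi_1\cup\xi_2$; it is empty if $d=0$. Since $x>\mu^{-2}$, we have $x/(1-x)^2>1$. Whether or not $\xi_1$ and $\xi_2$ meet, it follows from \eqref{eq:double} that
\begin{equation}\label{eq:free}
x\prod_{H\in\mathcal X}\kk(H)\ge\min\Bigl\{1,\frac{x}{(1-x)^2}\Bigr\}=1
\end{equation}
when $d>0$. For $d=0$ the left side equals $1$.

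We first prove (i). If $\alpha$ meets some $\xi_i$, then $1-r^{|\alpha|}\ge x\ge1/\Lambda$. Otherwise apply \eqref{eq:one} to $\{\alpha\}\cup\mathcal X$ and use \eqref{eq:free}.

For (ii), suppose that $\alpha$ and $\alpha'$ have total length at most $N/2$. They are disjoint by Lemma~\ref{lem:basic}, and their weights satisfy $uu'>\mu^{-2}$. By the inequality of arithmetic and geometric means,
\begin{equation}\label{eq:base}
\frac1{(1-u)(1-u')}\ge\frac1{(1-\sqrt{uu'})^2}>\mu^4,\qquad
\frac1{u'(1-u)}+\frac1{u(1-u')}\ge8.
\end{equation}
In each of the following cases we contradict $\Lambda<\mu^4<6.86$.

\smallskip\noindent\emph{Case 1: $\alpha$ and $\alpha'$ are disjoint from $\xi_1\cup\xi_2$.}
Apply \eqref{eq:two} to $\{\alpha,\alpha'\}\cup\mathcal X$, with $H_0=\alpha$ and $H_1=\alpha'$. Then $\kappa\ge1$ by \eqref{eq:free}, and \eqref{eq:base} gives the contradiction.

\smallskip\noindent\emph{Case 2: neither cycle is a $\xi_i$, but one of them meets $\xi_1\cup\xi_2$.}
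Say $u\ge u'$. Then $u>\mu^{-1}$, so $u+x>1$ and $\alpha$ misses both $\xi_i$. We may therefore assume that $\alpha'$ meets $\xi_1$. Then $x\le1-u'<\mu^{-1}$, and $\xi_2$ is disjoint from $\alpha'\cup\xi_1$ by Lemma~\ref{lem:basic}(iii).

Take the blocks $H_0=\alpha$, $H_1=\alpha'\cup\xi_1$ and $\xi_2$. Then $\kappa=\min\{1,x/(1-x)\}$, and \eqref{eq:double} gives
\[\kappa\,\mm(H_1)\ge\min\Bigl\{\frac1x,\frac1{1-x}\Bigr\}>\mu,\qquad \kappa\,\hh(H_1)\ge\frac1{1-u'}.\]
The first bound in \eqref{eq:two} exceeds $\mu^4$ by \eqref{eq:base}. By the Cauchy--Schwarz inequality, the second is at least
\[\frac\mu{1-u}+\frac1{u-uu'}\ge\frac\mu{1-u}+\frac1{u-\mu^{-2}}\ge\mu(\sqrt\mu+1)^2>8.\]

\smallskip\noindent\emph{Case 3: $\alpha'=\xi_1$.}
Here $u'=x$, and $\alpha$ also misses $\xi_2$, by Lemma~\ref{lem:basic}(i).

If $x>1/2$, then $\xi_1$ and $\xi_2$ are disjoint. The blocks $H_0=\alpha$, $H_1=\xi_1$ and $\xi_2$ have $\kappa=1$, and we conclude as in Case 1.

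Suppose that $x\le1/2$ and that $\xi_1$ and $\xi_2$ are disjoint. By \eqref{eq:one} and $u>\mu^{-2}/x$,
\[\Lambda\ge\frac{x}{(1-x)^2(1-u)}>\frac{x^2}{(1-x)^2(x-\mu^{-2})}.\]
The logarithmic derivative of the right side has the sign of $x^2+x-2\mu^{-2}$, which is negative on $(\mu^{-2},1/2]$. So the right side is at least its value at $x=1/2$, which exceeds $8$.

Suppose finally that $\xi_1$ meets $\xi_2$. Then $x\le1/2$, so $u>2\mu^{-2}$. By (i), $u<1-\mu^{-4}$, and so $x>\mu^{-2}/u>0.447$. For $H_0=\alpha$ and $H_1=\xi_1\cup\xi_2$ we have $\kappa=x$ and
\[\hh(H_0)>4.23,\qquad \mm(H_0)>1.17,\qquad x\,\mm(H_1)\ge1,\qquad x\,\hh(H_1)\ge\frac{x(1-x)}{1-2x}>2.33.\]
Both bounds in \eqref{eq:two} then exceed $6.9$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:short}}
By Lemma~\ref{lem:basic}(ii), all the closed walks that we use below are cycles. Recall also that $D\le N$.

\para{At least two puncture orbits}
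Take $Y=X$, so that $\Gamma$ has $N$ vertices. By ($*$) and the description of the prongs in Section~\ref{sec:zeta}, the non-central members of $\OO$ give distinct closed walks of the same lengths, for any choice of $Y_I$ and $Y_O$. Proposition~\ref{prop:digraph} with $d=0$ gives (ii). It also gives (i) when both members are non-central.

Now suppose that a pair violating (i) has a central member, and let $\gamma$ be its shortest central member. Put the corresponding puncture orbit in $Y_I$ if its return map fixes two unstable prongs, and in $Y_O$ otherwise. Put all other punctures in the other set. The fixed prongs give two further closed walks of length $|\gamma|$. If both members of the pair are central, these two walks contradict Proposition~\ref{prop:digraph}. Otherwise one of them does, together with the walk of the non-central member.

\para{One puncture orbit}
Let this orbit have length $\ell$ and $q$ prongs. By Lemma~\ref{lem:parity}, it is either preserving or equal to $X_0$.

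Suppose first that it is $X_0$, so that $N=q\ell/2$ and $D=(q/2-1)\ell$. Write $P=\prod_{i=1}^D(1-\rho_it)$. By Lemma~\ref{lem:poly} we have $D>0$, $r\le|\rho_i|\le\lambda$ and $\prod|\rho_i|=1$. The product formula and the convexity of the exponential function give
\[2D<\ell+(q/2-1)2\ell\le\sum_i\rho_i^{2\ell}\le\frac D2(\lambda^{2\ell}+\lambda^{-2\ell}).\]
So $\lambda^{2\ell}>2+\sqrt3$. If $q\ge6$, then $\Lambda>(2+\sqrt3)^{3/2}>7$, which is excluded. Hence $q=4$ and $D=\ell$.

In either case, then, a member of $\OO$ of length at most $D/2$ is an orbit in $S$ or an orbit of prongs at preserving punctures. By Lemma~\ref{lem:poly}(iv) there is a reversing member $\xi$ of length $d\le D/2$, and it must be an orbit in $S$.

Take $Y=X\cup\xi$. Put $\xi$ in $Y_I$ if its return map fixes the two unstable prongs, and in $Y_O$ otherwise. Put $X$ in the other set. Then $\Gamma$ has $N+d$ vertices, and the fixed prongs at $\xi$ give two cycles $\xi_1,\xi_2$ of length $d$. Let $\xi$ correspond to $\xi_1$. By ($*$), the other members of $\OO$ of length at most $D/2$ give distinct cycles, all different from $\xi_1$ and $\xi_2$. Both statements now follow from Proposition~\ref{prop:digraph}. \qed

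\section{Minimal stretch factors}\label{sec:min}

We prove Theorem~\ref{thm:main} in Steps 1--4 and deduce Corollary~\ref{cor:main} at the end of Step 4. In Step 5 we pass to closed surfaces. By Lemma~\ref{lem:betti}, we may assume for Theorem~\ref{thm:main} that
\[b_1(M)\ge2,\qquad N\ge4,\qquad \Lambda<\sigma^2+1.\]
Since $\sigma^2+1<\mu^4$, Proposition~\ref{prop:short} applies, and $\lambda\ne\mu$.

\subsection*{Step 1: Reading the polynomial from the short orbits}
Write $P=U-V$, where
\[U=\tfrac12(Q+P)=\sum_jU_jt^j,\qquad V=\tfrac12(Q-P)=\sum_jV_jt^j.\]
By Lemma~\ref{lem:poly}, $V\neq0$ and
\[U_{D-j}=\epsilon U_j,\qquad V_{D-j}=-\epsilon V_j.\]

Give a finite subset $I\subset\OO$ the total length of its members and the product $w(I)$ of their signs. Then $U_j$ is the sum of $(-1)^{\#I}$ over the subsets of length $j$ with $w(I)=1$. Similarly, $-V_j$ is the same sum over the subsets with $w(I)=-1$. By Proposition~\ref{prop:short}(i), a subset with at least two members has length greater than $D/2$, and a subset with at least four members has length greater than $D$. This has two consequences.
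\begin{itemize}
\item Let $u_j$ and $v_j$ count the preserving and the reversing members of length $j$. Then $U_j=-u_j$ and $V_j=v_j$ for $1\le j\le D/2$. (We set $u_{D/2}=v_{D/2}=0$ when $D$ is odd.)
\item For $1\le j\le D$, only pairs can contribute positively to $U_j$ or negatively to $V_j$.
\end{itemize}

Put $\sh(y)=\lambda^y-\lambda^{-y}$ and $\ch(y)=\lambda^y+\lambda^{-y}$. Since $\lambda^D<\mu^4$, we have
\begin{equation}\label{eq:small}
\sh(D/6)<\tfrac23,\qquad \sh(D/4)<1,\qquad \sh(D/2)<\ch(D/2)<3.
\end{equation}

\subsection*{Step 2: Leading coefficient $-1$}
Suppose that $\epsilon=-1$. Then $u_{D/2}=0$, and the equation $\lambda^{D/2}P(r)=0$ reads
\begin{equation}\label{eq:minus}
\sh(D/2)=\sum_{j<D/2}u_j\sh(D/2-j)+\sum_{j<D/2}v_j\ch(D/2-j)+v_{D/2}.
\end{equation}
The reversing members contribute at least $1$ to the right side, and \eqref{eq:small} gives
\begin{equation}\label{eq:fewrev}
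2\sum_{j<D/2}v_j+v_{D/2}\le2.
\end{equation}

We claim that no preserving member has length less than $D/2$. Suppose otherwise, and let $\gamma$ be a shortest one, of length $m$.

First, no other preserving member has length at most $(D-m)/2$. If one did, then $m\le D/3$, and \eqref{eq:minus} would give
\[1\le\sh(D/2)-\sh(D/2-m)-\sh(m/2).\]
The right side increases with $m$ on $[0,D/3]$. At $m=D/3$ it equals $\sh(D/6)^3+\sh(D/6)<26/27$, a contradiction.

Next, no pair $I$ with $\gamma\notin I$ and $w(I)=1$ has length at most $D-m$. For two preserving members this follows from the previous paragraph. For two reversing members, the shorter has length less than $D/2$, so by \eqref{eq:fewrev} the longer has length greater than $D/2$. The shorter one and $\gamma$ then have total length less than $D/2$, contrary to Proposition~\ref{prop:short}(i).

The series $T=U/(1-t^m)$ is the signed count of the subsets with $w(I)=1$ that avoid $\gamma$. So $T_j\le0$ for $1\le j\le D-m$. On the other hand, $T_j=U_j+U_{j-m}+\cdots$. Let $\Sigma(i)$ be the sum of all $U_j$ with $j\equiv i\pmod m$. By symmetry $\Sigma(D)=-\Sigma(0)$, and so
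\[T_{D-m}=\Sigma(D)-U_D=1-\Sigma(0).\]
If $m$ divides $D$, then $\Sigma(0)=0$. If not, let $j_0$ be the largest multiple of $m$ below $D-m$; it is positive. Since $U_j=0$ for $D-m<j<D$, we have $\Sigma(0)=T_{j_0}\le0$. In both cases $T_{D-m}\ge1$. This contradiction proves the claim.

Thus $U=1-t^D$. By \eqref{eq:fewrev}, either $V=t^{D/2}$, or $V=t^a+t^b$ with $a\le b$ and $a+b=D$. By Lemma~\ref{lem:poly}(ii), $P$ is not a polynomial in $t^k$ for any $k\ge2$. The first case therefore forces $P=1-t-t^2$ and $\lambda=\mu$, which is excluded. We conclude that
\begin{equation}\label{eq:silver}
P=1-t^a-t^b-t^{a+b},\qquad Q=1+t^a+t^b-t^{a+b},\qquad \gcd(a,b)=1.
\end{equation}

\subsection*{Step 3: Leading coefficient $+1$}
We show that $\epsilon=1$ is impossible. In this case $v_{D/2}=0$ and
\begin{equation}\label{eq:plus}
\ch(D/2)=\sum_{j<D/2}u_j\ch(D/2-j)+u_{D/2}+\sum_{j<D/2}v_j\sh(D/2-j).
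\end{equation}
By \eqref{eq:small} we have $2\sum_{j<D/2}u_j+u_{D/2}\le2$.

Let $\mathcal R$ be the set of reversing members of length less than $D/2$. It is non-empty; let $a$ be the least length in it. For $\xi\in\mathcal R$ we have $V_{D-|\xi|}<0$. So there is a pair of total length $D-|\xi|$ that consists of one preserving and one reversing member. We call it a \emph{partner pair} of $\xi$.

\smallskip\noindent\emph{Case 1: no preserving member has length less than $D/2$.}
The reversing member of a partner pair of $\xi$ has length at most $D/2-|\xi|$. By Proposition~\ref{prop:short}(i) it is $\xi$ itself, so $|\xi|\le D/4$. The same proposition now shows that $\mathcal R$ has a single element $\xi$, of length $a\le D/4$. By \eqref{eq:plus} and \eqref{eq:small},
\[u_{D/2}\le\ch(D/2)-\sh(D/4)=2+\sh(D/4)^2-\sh(D/4)<2.\]
So all members other than $\xi$ have length at least $D/2$, with equality for at most one of them. The coefficient of $t^D$ in $P/(1-t^a)=\prod_{\gamma\ne\xi}(1-t^{|\gamma|})$ is therefore at most $0$. But
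\[P=(1-t^a)-u_{D/2}t^{D/2}+t^{D-a}+t^D,\]
so this coefficient is at least $2-u_{D/2}\ge1$, a contradiction.

\smallskip\noindent\emph{Case 2: a preserving member $\gamma$ has length $m<D/2$.}
Then every other preserving member has length greater than $D/2$. So $U=(1-t^m)(1-t^{D-m})$, and \eqref{eq:plus} becomes
\begin{equation}\label{eq:plus2}
\sh\Bigl(\frac m2\Bigr)\sh\Bigl(\frac{D-m}2\Bigr)=\sum_{\xi\in\mathcal R}\sh(D/2-|\xi|).
\end{equation}
The left side is at most $\sh(D/4)^2<\sh(D/4)$, so $a>D/4$. Hence every partner pair contains $\gamma$, since any other preserving member would make it too long. It follows that $|\xi|+m+a\le D$ for all $\xi\in\mathcal R$.

Suppose that $\mathcal R=\{\xi\}$. The reversing member of a partner pair of $\xi$ has length $D-m-a$. This is less than $D/2$ by Proposition~\ref{prop:short}(i), so that member is $\xi$, and $2a=D-m$. Then $P=(1-t^m)(1-t^a-t^{2a})$. Lemma~\ref{lem:poly}(ii) forces $a=1$ and $\lambda=\mu$, which is excluded.

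So $\mathcal R$ has two elements of total length at most $D-m$. By convexity, the right side of \eqref{eq:plus2} is at least $2\sh(m/2)$. Thus $\sh((D-m)/2)\ge2$, which says that $\lambda^{D-m}\ge\sigma^2$. Together with Proposition~\ref{prop:short}(ii), this gives
\[\Lambda=\Lambda r^m+\Lambda(1-r^m)\ge\sigma^2+1,\]
a contradiction.

\subsection*{Step 4: Fully punctured maps}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Steps 2 and 3, \eqref{eq:silver} holds, so $\lambda=\lambda_{a,b}$ with $a+b=D$. The defining equation of $\lambda_{a,b}$ can be written as
\begin{equation}\label{eq:root}
\sh\Bigl(\frac{a+b}2\Bigr)=\ch\Bigl(\frac{b-a}2\Bigr).
\end{equation}
Hence $\lambda^D\ge\sigma^2$, with strict inequality unless $a=b$.

We check that $X_0$ is empty. Otherwise there is a central member, and its length is at least $a$, the least length of a reversing member. So $N\ge D+a$. Put $A=\lambda^a$, so that $\lambda^b=(A+1)/(A-1)$. If $A\ge1.2$, then $\Lambda\ge A\sigma^2>6.9$. If $A<1.2$, then $\Lambda\ge\lambda^b>11$. Both are impossible.

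So $a+b=N\ge4$, and $a<b$ because $a$ and $b$ are coprime. By \eqref{eq:silver} and Lemma~\ref{lem:poly}(iii), $S$ is orientable if and only if $a$ and $b$ are both odd. As they are coprime, this holds if and only if $N$ is even.
\end{proof}

The number $r=1/\lambda_{a,b}$ solves $r^a+r^b+r^{a+b}=1$. Therefore $\lambda_{a,b}$ decreases in each of $a$ and $b$, and for fixed $a+b$ it increases with $b-a$. By \eqref{eq:root}, $\lambda_{a,b}^{a+b}\to\sigma^2$ when $a+b\to\infty$ with $b-a$ bounded.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Liechti--Strenner \cite[\S2]{LS} construct fully punctured maps $f_{N,2}$ for odd $N\ge3$ and $f_{N,3}$ for even $N\ge4$, on non-orientable surfaces of Euler characteristic $-N$. The map $f_{2k-1,2}$ has one puncture, with $4k-2$ prongs, and has stretch factor $\lambda_{k-1,k}$. With Theorem~\ref{thm:main} and the monotonicity above, this proves (i).

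The stretch factor of $f_{2k,3}$ is the largest root of $t^{2k}-t^{k+1}-t^k-t^{k-1}-1$. Its $2k$-th power tends to $\frac12(11+3\sqrt{13})$. This is the upper bound in (ii), and the lower bound is Theorem~\ref{thm:main}.

A fixed surface has only finitely many stretch factors below a given bound. So by Theorem~\ref{thm:main}, only finitely many of the numbers in (iii) are less than $\sigma^2$. Their density in $[\sigma^2,\infty)$ is proved in \cite{LLT}.

For (iv), the Euler--Poincar\'e formula shows that a pseudo-Anosov map of $\no_{g,n}$ has at most $2g-4+n$ interior singularities. After removing them, we have $g+n-2\le N\le3g+2n-6$, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection*{Step 5: Filling in the punctures}
It remains to show that a map of a closed surface below the threshold has very few singularities.

\begin{prop}\label{prop:fill}
Let $f$ be a pseudo-Anosov map of a closed surface $\overline S$, with non-orientable mapping torus and $s\geq1$ singularities. Suppose that $N=s-\chi(\overline S)\ge N_0$ and $\lambda^N<\sigma^2+1$. Then $s=1$ if $\overline S$ is non-orientable, and $s\le4$ if $\overline S$ is orientable.
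\end{prop}
\begin{proof}
Remove the singularities to obtain $S$. As shown above, $X_0$ is empty and \eqref{eq:silver} holds with $a+b=N$. Modulo $t^N$ we have $P\equiv(1-t^a)(1-t^b)$ and $Q\equiv(1+t^a)(1+t^b)$. So $\OO$ has exactly two members of length less than $N$. They have lengths $a$ and $b$, and both are reversing.

We claim that every puncture is preserving. A reversing puncture orbit, say of length $\ell$, would have $q\ge3$ odd. It would give a preserving orbit of prongs of length $2\ell$, so that $2\ell\ge N$. It would thus contribute $q\ell\ge3N/2$ to the sum $\sum_pq(p)=2N$. By Lemma~\ref{lem:parity} there would be two such orbits, which is impossible.

The second part of Lemma~\ref{lem:euler} therefore applies. Since $b_1(M)\ge2$, the function
\[Z_\RR(t)=\det\bigl(1-tf_*\mid H_1(S;\RR)\bigr)/(1-t)\]
is a polynomial of degree $N$. Put $y=e_1t^a$ and $z=e_2t^b$, where $e_1$ and $e_2$ are the signs $e(\gamma)$ of the two short members. Modulo $t^N$ we have $Z_\RR\equiv1-y-z$ and $Z_W\equiv1+y+z$. The duality between them determines the leading coefficient, and we find
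\[Z_\RR=1-y-z-yz.\]

At a zero of $Z_\RR$ on the unit circle we have $|1-y|=|1+y|$. So $y=\pm i$ and $z=\mp i$. Since $a$ and $b$ are coprime, this forces $t=\pm i$, with $a$ and $b$ both odd. Such a zero is simple, because $tZ_\RR'(t)=-ay-bz-(a+b)yz$ has real part $-N$ there. Hence $f_*$ has at most three eigenvalues of modulus $1$ on $H_1(S;\RR)$, counted with multiplicity. It has at most one if $S$ is non-orientable, since $a+b$ is then odd.

On the other hand, $f_*$ has finite order on the subspace spanned by the loops around the punctures. This subspace has dimension $s$ if $S$ is non-orientable, and $s-1$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Let $f$ be a map of $\no_{g,0}$ with $s\le g/12$ singularities, so that $N=g-2+s\le13g/12$. If $\lambda^N\ge\sigma^2+1$, then
\[\lambda^g\ge(\sigma^2+1)^{12/13}>5.89.\]
Otherwise $s=1$ by Proposition~\ref{prop:fill}. Theorem~\ref{thm:main} then shows that $N=g-1$ is odd, say $g=2k$, and that $\lambda\ge\lambda_{k-1,k}$. This proves (ii). It also proves (i): filling in the puncture of $f_{2k-1,2}$ gives a map of $\no_{2k,0}$ with one singularity and stretch factor $\lambda_{k-1,k}$, and $\lambda_{k-1,k}^{2k}\to\sigma^2<5.89$.

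For (iii) we have $N=2g-2+s\le13g/6$. As before, either $\lambda^{2g}>5.89$, or $s\le4$ and $\lambda=\lambda_{a,b}$ with $a<b$ both odd. In the second case $a+b\le2g+2$ and $b-a\ge2$, so $\lambda\ge\lambda_{g,g+2}$. For odd $g\geq 3$, this value is attained by the orientation-reversing maps of \cite[\S3]{LS}, which have four singularities. Since $\lambda_{g,g+2}^{2g}\to\sigma^2$, the proof is complete.
\end{proof}

\end{document}
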